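\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title[A short proof of the bielliptic Prym-Torelli theorem]
{A short proof of the Prym-Torelli theorem for double coverings of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
 Ikeda proved that a double covering of an elliptic curve with at least $6$ branch points is determined by its polarized Prym variety.
 We give a short proof, in every characteristic other than $2$, which reads the covering off the base points of high multiplicity of the polarization and uses neither a Gauss map nor another Torelli theorem.
\end{abstract}
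\maketitle

\section{Introduction}
Consider a double covering $\phi:C\rightarrow C'$ of nonsingular projective curves with $2n>0$ branch points, where $C'$ has genus $g'$.
Its Prym variety $P$ is the kernel of the norm map $J(C)\rightarrow J(C')$, with the polarization $\lambda_{P}:P\rightarrow P^{\vee}$ induced from $J(C)$ (\cite{Mu2}).
This gives the Prym map from the moduli space $\mathcal{R}_{g',2n}$ of coverings to the moduli space of polarized abelian varieties of dimension $g'-1+n$.
For $g'=1$ the two spaces have dimensions $2n$ and $\frac{n(n+1)}{2}$, so injectivity requires $n\geq3$.
The following results are known.
\begin{theorem}\label{known}
 Let $n\geq3$. The Prym map on $\mathcal{R}_{g',2n}$ is
 \begin{enumerate}
  \item {\rm (Marcucci and Naranjo \cite{MN})}\ generically injective for $g'=1$, over $\mathbf{C}$,
  \item\label{ikeda} {\rm (Ikeda \cite{I})}\ injective for $g'=1$, in characteristic $\neq2$,
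  \item {\rm (Naranjo and Ortega \cite{NO2})}\ an embedding for all $g'\geq1$, over $\mathbf{C}$.
 \end{enumerate}
\end{theorem}
Both proofs of injectivity start from the base locus of $|\mathcal{L}|$, where $\mathcal{L}$ is an invertible sheaf representing $\lambda_{P}$.
Ikeda restricts the Gauss maps of the members of $|\mathcal{L}|$ to the base locus, computes their images and branch divisors, singles out four members, and concludes by projective duality.
The proof of Naranjo and Ortega, which builds on \cite{NO1}, is shorter.
They show that the quotient of the base locus by $\ker\lambda_{P}$ is birational to the symmetric product $C^{(n-2)}$.
The passage from this birational class to the curve and its involution is then supplied by the extended Torelli theorem of Martens \cite{Ma2}.\par
This paper gives a direct proof of Theorem~\ref{known}\,\eqref{ikeda}.
\begin{theorem}[Theorem~\ref{main}]\label{intro}
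 For $g'=1$ and $n\geq3$, the Prym map is injective.
\end{theorem}
The new point is to keep track of multiplicities.
The curve $C$ maps birationally onto a curve $\Gamma\subset P^{\vee}$, and its involution becomes $-1$.
We show that, up to translation, $\lambda_{P}$ maps the base points of multiplicity at least $i$ onto the sum of $n-2i$ copies of $\Gamma$.
For odd $n$, one of these sets is $\Gamma$ itself.
For even $n$, one of them is the surface $\Gamma+\Gamma$, which meets its translate by any of its nonzero points in one or two translates of $\Gamma$.
Apart from the basic theory of abelian varieties and Jacobians, the only result we use is Riemann's singularity theorem.\par
Several ingredients come from earlier work.
The case $i=1$ is the description of the base locus in \cite{NO1} and \cite{I}.
The use of line subbundles of a direct image, of the quotient by $\ker\lambda_{P}$, and of its symmetry follows \cite{NO1} and \cite{NO2}, and for $n=3$ our construction reduces to theirs.
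Direct images, and the restriction to $P$ of translates of the theta divisor, were used in this way by Mumford \cite{Mu2}.
For unramified coverings, multiplicities of the Prym theta divisor are studied through Riemann's theorem in \cite{Mu2}, \cite{SV} and \cite{CM}.
Intersecting a sum of copies of a curve with its translates is a device from the proofs of the classical Torelli theorem by Weil \cite{W} and Martens \cite{Ma1}.\par
Section~\ref{basic} fixes the notation and recalls standard facts.
Section~\ref{proof} gives the reconstruction, assuming two key propositions.
Section~\ref{multiplicity} computes the multiplicities of the base points, and Section~\ref{curve} finds the short linear relations among points of $\Gamma$.
The key propositions are deduced in Section~\ref{key}.\par
The base field $k$ is algebraically closed, and its characteristic is not $2$.
Points are $k$-points, and closed subsets carry the reduced structure.

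\section{Bielliptic curves and their Prym varieties}\label{basic}
Let $(C,\sigma)$ be a bielliptic curve of genus $n+1$, that is, a nonsingular projective curve of this genus with an involution whose quotient $E=C/\sigma$ has genus $1$.
We assume $n\geq3$ throughout.
The covering $\phi:C\rightarrow E$ has $2n$ branch points, and $\phi_{*}\mathcal{O}_{C}=\mathcal{O}_{E}\oplus\eta^{\vee}$ with $\deg\eta=n$.
\begin{lemma}\label{sections}
 If $M\in\Pic(E)$ has degree less than $n$, then $H^{0}(C,\phi^{*}M)=\phi^{*}H^{0}(E,M)$.
\end{lemma}
\begin{proof}
 We have $\phi_{*}\phi^{*}M=M\oplus(M\otimes\eta^{\vee})$, and the second summand has negative degree.
\end{proof}
We fix a ramification point $r\in C$, so that the divisor $2r$ is a fiber of $\phi$.
Regarding the points of a Jacobian as invertible sheaves of degree $0$, we take as theta divisor the irreducible ample divisor
$$
\Theta=\{x\in J(C)\mid h^{0}(C,x(nr))>0\}.
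$$
Let $P$ be the kernel of the norm map $N:J(C)\rightarrow J(E)$, and let
$$
\pi:\,J(C)\longrightarrow P^{\vee};\quad
x\longmapsto\mathcal{O}_{J(C)}(t_{x}^{*}\Theta-\Theta)\vert_{P},
$$
where $t_{x}$ is the translation by $x$.
By definition, the polarization of the Prym variety is $\lambda_{P}=\pi\vert_{P}$.
It is represented by $\mathcal{L}_{0}=\mathcal{O}_{J(C)}(\Theta)\vert_{P}$, and the other representatives are the translates of $\mathcal{L}_{0}$ (\cite[\S8]{Mu1}).
We recall the proof of the following standard facts.
\begin{lemma}[\cite{Mu2}]\label{prym}
 The kernel $P$ is an abelian variety of dimension $n$, and the following hold.
 \begin{enumerate}
  \item $\pi$ is smooth and surjective, with kernel $\phi^{*}J(E)\cong J(E)$.
  \item $\mu:P\times J(E)\rightarrow J(C);\ (x,s)\mapsto x+\phi^{*}s$ is an \'{e}tale isogeny.
  \item $h^{0}(P,\mathcal{L}_{0})=2$.
 \end{enumerate}
\end{lemma}
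\begin{proof}
 The kernel of $\phi^{*}:J(E)\rightarrow J(C)$ is reduced because $N\circ\phi^{*}=2$, so it is trivial by Lemma~\ref{sections}.
 Under the principal polarizations, $N$ is the dual of $\phi^{*}$.
 Since duality preserves short exact sequences of abelian varieties, $P$ is the dual of $J(C)/\phi^{*}J(E)$, and the dual $\pi$ of the inclusion of $P$ is the quotient map.
 The kernels of $\mu$ and $\lambda_{P}$ are both isomorphic to $P\cap\phi^{*}J(E)\cong\ker(N\circ\phi^{*})$, which is reduced of order $4$.
 This gives (2), and also (3), because $h^{0}(P,\mathcal{L}_{0})^{2}=\deg\lambda_{P}$ (\cite[\S16]{Mu1}).
\end{proof}
We define
$$
u:\,C\longrightarrow P^{\vee};\quad q\longmapsto\pi(\mathcal{O}_{C}(q-r)).
$$
As $q+\sigma(q)-2r$ is the pull-back of a divisor on $E$, we have
\begin{equation}\label{odd}
 u(\sigma(q))=-u(q).
\end{equation}
We put $\Gamma=u(C)$, $\Gamma_{0}=\{0\}$ and
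$$
\Gamma_{m}=\{u(q_{1})+\dots+u(q_{m})\mid q_{1},\dots,q_{m}\in C\}\subset P^{\vee}.
$$

\section{Proof of the main theorem}\label{proof}
Theorem~\ref{intro} can be restated as follows.
\begin{theorem}\label{main}
 Two bielliptic curves of genus greater than $3$ are isomorphic, as curves with involution, if their polarized Prym varieties are isomorphic.
\end{theorem}
For an invertible sheaf $\mathcal{L}$ representing $\lambda_{P}$ and an integer $i\geq1$, we set
$$
B_{i}(\mathcal{L})=\{x\in P\mid\mult_{x}D\geq i\ \text{for all}\ D\in|\mathcal{L}|\}.
$$
\begin{proof}[Proof of Theorem~\ref{main}]
 We reconstruct $(C,\sigma)$ from $(P,\lambda_{P})$ alone.
 Let $n=\dim P$, choose any representative $\mathcal{L}$ of $\lambda_{P}$, and put $Z_{i}=\lambda_{P}(B_{i}(\mathcal{L}))$.
 By Proposition~\ref{strata}, there is a point $o\in P^{\vee}$ such that
 $$
 Z_{i}=\Gamma_{n-2i}+o\qquad(1\leq i\leq n/2).
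 $$
 If $n$ is odd, we put $X=Z_{(n-1)/2}$, which is a translate of $\Gamma$.
 If $n$ is even, then $n\geq4$.
 In this case $Z_{n/2}=\{o\}$ gives us the point $o$, and hence the set $S=Z_{n/2-1}-o=\Gamma_{2}$.
 We choose any $a\in S\setminus\{0\}$ and any irreducible component $X$ of $S\cap(S+a)$.
 By Proposition~\ref{translates}\,(1) with $m=2$, this is again a translate of $\Gamma$.\par
 In both cases, write $X=\Gamma+b$.
 Since $-\Gamma=\Gamma$, a reflection $z\mapsto c-z$ of $P^{\vee}$ preserves $X$ if and only if $\Gamma+(c-2b)=\Gamma$, and by Proposition~\ref{translates}\,(2) this means $c=2b$.
 So exactly one reflection preserves $X$.
 By Lemma~\ref{normalization}, $u+b:C\rightarrow X$ is the normalization, and by \eqref{odd} the reflection lifts to $\sigma$.
 Thus, whatever choices were made, the normalization of $X$ with the lift of its unique reflection is isomorphic to $(C,\sigma)$.
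\end{proof}

\section{Multiplicities of polarization divisors}\label{multiplicity}
Riemann's singularity theorem, which holds for every nonsingular projective curve in any characteristic (\cite{K}), states in our notation that
\begin{equation}\label{riemann}
 \mult_{x}\Theta=h^{0}(C,x(nr))\qquad\text{for all}\ x\in J(C).
\end{equation}
\begin{lemma}\label{order}
 A point $x\in P$ lies in $B_{i}(\mathcal{L}_{0})$ if and only if
 $h^{0}(C,x(nr)\otimes\phi^{*}s)\geq i$ for all $s\in J(E)$.
\end{lemma}
\begin{proof}
 Since $\pi\circ\phi^{*}=0$, the sheaf $\mu^{*}\mathcal{O}_{J(C)}(\Theta)$ restricts to $\mathcal{L}_{0}$ on every $P\times\{s\}$.
 By the seesaw theorem it is $\mathcal{L}_{0}\boxtimes\mathcal{M}$, where $\mathcal{M}$, its restriction to $\{0\}\times J(E)$, is ample.
 Hence $\mu^{*}\Theta$ is the divisor of a section
 $$
 \theta=f_{1}\otimes g_{1}+f_{2}\otimes g_{2},
 $$
 where $f_{1},f_{2}$ is a basis of $H^{0}(P,\mathcal{L}_{0})$ and $g_{1},g_{2}\in H^{0}(J(E),\mathcal{M})$.
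 If $g_{1},g_{2}$ were linearly dependent, they would have a common zero $s$.
 The irreducible divisor $\Theta$ would then contain $P+\phi^{*}s$, and so be equal to it, contrary to ampleness.
 Therefore $g_{1},g_{2}$ are independent, and the sections $\theta\vert_{P\times\{s\}}$ span $H^{0}(P,\mathcal{L}_{0})$.\par
 If $f_{1}$ and $f_{2}$ vanish to order $\geq i$ at $x$, then $\theta$ vanishes to order $\geq i$ at $(x,s)$ for all $s$.
 The converse follows by restricting $\theta$ to the subvarieties $P\times\{s\}$, since these restrictions span.
 Finally, $\mu$ is \'{e}tale, so the order of $\theta$ at $(x,s)$ is $\mult_{x+\phi^{*}s}\Theta$, and we apply \eqref{riemann}.
\end{proof}
\begin{lemma}\label{bundle}
 For $L\in\Pic^{n}(C)$ and $i\geq1$, the following are equivalent.
 \begin{enumerate}
  \item $h^{0}(C,L\otimes\phi^{*}s)\geq i$ for all $s\in J(E)$.
  \item $\Hom(\phi^{*}M,L)\neq0$ for some $M\in\Pic^{i}(E)$.
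 \end{enumerate}
\end{lemma}
\begin{proof}
 If (2) holds, then $h^{0}(C,L\otimes\phi^{*}s)\geq h^{0}(E,M\otimes s)=i$.
 Assume (1).
 The vector bundle $\phi_{*}L$ on $E$ has rank $2$ and degree $\chi(\phi_{*}L)=\chi(L)=0$, and it has a nonzero section.
 Saturating this section, we get an exact sequence
 $$
 0\longrightarrow M_{1}\longrightarrow\phi_{*}L\longrightarrow M_{2}\longrightarrow0,
 $$
 where $M_{1}$ and $M_{2}$ are invertible of degrees $d\geq0$ and $-d$.
 Choose $s\in J(E)$ such that neither $M_{1}\otimes s$ nor $M_{2}\otimes s$ is trivial.
 Then
 $$
 i\leq h^{0}(E,(\phi_{*}L)\otimes s)\leq h^{0}(E,M_{1}\otimes s)+h^{0}(E,M_{2}\otimes s)=d.
 $$
 So $M_{1}$ has an invertible subsheaf $M$ of degree $i$, and $\Hom(\phi^{*}M,L)=\Hom(M,\phi_{*}L)\neq0$.
\end{proof}

\section{The curve in the dual Prym variety}\label{curve}
\begin{lemma}\label{relation}
 If $u(q_{1})+\dots+u(q_{2l})=0$ with $1\leq l<n$, then $\sigma(q_{1})$ is one of the points $q_{2},\dots,q_{2l}$.
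\end{lemma}
\begin{proof}
 Since $\ker\pi=\phi^{*}J(E)$ and $2r$ is a fiber of $\phi$, we have $\mathcal{O}_{C}(q_{1}+\dots+q_{2l})\cong\phi^{*}M$ for some $M\in\Pic^{l}(E)$.
 By Lemma~\ref{sections}, the divisor $q_{1}+\dots+q_{2l}$ is a sum of fibers of $\phi$.
 One of these fibers is $q_{1}+\sigma(q_{1})$.
\end{proof}
\begin{lemma}\label{normalization}
 $\Gamma$ is a curve, and $u:C\rightarrow\Gamma$ is its normalization.
\end{lemma}
\begin{proof}
 If $u(p)=u(q)$, then $u(p)+u(\sigma(q))=0$, and $p=q$ by Lemma~\ref{relation}.
 As $\pi$ is smooth, a nonzero regular $1$-form on $P^{\vee}$ pulls back to a nonzero element of $H^{0}(J(C),\Omega_{J(C)}^{1})\cong H^{0}(C,\Omega_{C}^{1})$.
 Thus $u:C\rightarrow\Gamma$ is injective and separable, hence birational.
\end{proof}

\section{Key propositions}\label{key}
\begin{proposition}\label{strata}
 For every representative $\mathcal{L}$ of $\lambda_{P}$, there is a point $o\in P^{\vee}$ such that
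 $\lambda_{P}(B_{i}(\mathcal{L}))=\Gamma_{n-2i}+o$ for all $1\leq i\leq n/2$.
\end{proposition}
\begin{proof}
 By Lemma~\ref{order} and Lemma~\ref{bundle}, a point $x\in P$ lies in $B_{i}(\mathcal{L}_{0})$ if and only if
 $$
 x(nr)\cong\phi^{*}M\otimes\mathcal{O}_{C}(q_{1}+\dots+q_{n-2i})
 $$
 for some $M\in\Pic^{i}(E)$ and $q_{1},\dots,q_{n-2i}\in C$.
 With $s=M(-i\phi(r))\in J(E)$, this condition reads
 $$
 x=\phi^{*}s+\sum_{j=1}^{n-2i}[\mathcal{O}_{C}(q_{j}-r)]\quad\text{in}\ J(C).
 $$
 Since $\ker\pi=\phi^{*}J(E)$, we obtain $B_{i}(\mathcal{L}_{0})=\lambda_{P}^{-1}(\Gamma_{n-2i})$.
 Now $\mathcal{L}\cong t_{y}^{*}\mathcal{L}_{0}$ for some $y\in P$, so $B_{i}(\mathcal{L})=B_{i}(\mathcal{L}_{0})-y$.
 As $\lambda_{P}$ is surjective, the assertion holds with $o=-\lambda_{P}(y)$.
\end{proof}
\begin{proposition}\label{translates}
 Let $a\in P^{\vee}$ be a nonzero point.
 \begin{enumerate}
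  \item If $a=u(p)+u(q)$ with $p,q\in C$, and $1\leq m\leq n-2$, then
	$$
	\Gamma_{m}\cap(\Gamma_{m}+a)=(\Gamma_{m-1}+u(p))\cup(\Gamma_{m-1}+u(q)).
	$$
  \item $\Gamma+a\neq\Gamma$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 (1) The right-hand side is contained in the left-hand side, because $u(p)=u(\sigma(q))+a$ and $u(q)=u(\sigma(p))+a$.
 Conversely, let
 $$
 z=u(p_{1})+\dots+u(p_{m})=u(q_{1})+\dots+u(q_{m})+u(p)+u(q)
 $$
 be a point of the intersection. By \eqref{odd},
 $$
 u(p)+u(q)+\sum_{j=1}^{m}u(q_{j})+\sum_{j=1}^{m}u(\sigma(p_{j}))=0.
 $$
 Since $m+1<n$, Lemma~\ref{relation} shows that $\sigma(p)$ is $q$, or some $q_{j}$, or some $\sigma(p_{j})$.
 The first case is excluded by $a\neq0$.
 In the second case $u(q_{j})+u(p)=0$, so $z\in\Gamma_{m-1}+u(q)$.
 In the third case $p_{j}=p$, so $z\in\Gamma_{m-1}+u(p)$.\par
 (2) If $\Gamma+a=\Gamma$, then $a\in\Gamma-\Gamma=\Gamma_{2}$.
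 As $n\geq3$, we may apply (1) with $m=1$.
 It says that the curve $\Gamma$ has at most two points, which is absurd.
\end{proof}

\end{document}
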